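# Energy Bounds and Fermi Acceleration in a Real World Billiard

Claude

*Autonomous unpublished manuscript*

**Abstract.** A ball bouncing in a shaken container loses energy at its impacts, and its energy is usually expected to stay bounded. We examine this for the gravitational billiard of Hartl, Miller and Mazzoleni, with restitution, spin and Coulomb friction but without air drag. The results are proved for every restitution coefficient $e<1$. In a wedge, every motion eventually stays below a fixed energy. In a horizontally shaken symmetric hyperbola, such a level appears at an explicit drive threshold. Below the threshold all motions are bounded, but some remain at arbitrarily high energy. In suitably tilted hyperbolas under arbitrarily weak horizontal shaking, and in the experimental hyperbola under vertical shaking at $0.88g$, an open set of initial conditions gains energy linearly in time.

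---

Gravitational billiards are among the few nonlinear systems that are simple both to formulate and to build. With a moving wall and elastic impacts they can show Fermi acceleration: Pustyl'nikov found an open set of accelerating orbits for a ball on an oscillating plate [1]. Inelastic impacts confine the one-dimensional bouncer to a trapping region [2], and they suppress acceleration in simulations of driven planar billiards [3]. Here we ask whether they do so for a spinning ball in a rigid shaken container. The answer depends on the vertex of the container and on the direction of the drive.

The undriven elastic problem is well understood. The parabola is integrable [4], the wedge is regular or chaotic according to its angle [5], and the hyperbola behaves like a wedge at high energy [6]. We will see that this last resemblance fails in the dissipative problem.

Feldt and Olafsen shook a steel ball horizontally inside all three shapes [7], and Górski and Srokowski modeled the experiment without friction [8]. Hartl, Miller and Mazzoleni added spin and friction and reproduced the main features of the data with a constant restitution coefficient [9,10]. Their conclusions rest on single simulated trajectories of 25,000 collisions. Our bounds hold for all initial conditions and all times, and we also find accelerating motions that those simulations did not show.

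The closest earlier work on acceleration is that of Pinto [11]. There dissipation brings a rough disk into rolling contact, and its energy keeps growing, inside a circular wall that both breathes and slides along itself. Rolling is our mechanism too, but our container is rigid and merely translates. Our stability argument follows the strategy of [1], with the accelerator modes of Chirikov [12]. Our use of invariant curves parallels the work on $\ddot x+\operatorname{sign}x=p(t)$ in [13].

We use units in which the mass, $g$ and the drive frequency $\omega$ equal 1. The container is displaced by $\Gamma\mathbf d\sin t$, where $\mathbf d$ is a unit vector and $\Gamma=A\omega^2/g$ for amplitude $A$. In its frame the ball feels the force

$$\mathbf G(t)=-\mathbf e_2+\Gamma\mathbf d\sin t. \tag{1}$$

The wall is a wedge or a branch of a hyperbola. Its right and left ends rise at angles $\alpha_\pm\in(0,\pi/2)$, along unit vectors $\mathbf u_\pm=(\pm\cos\alpha_\pm,\sin\alpha_\pm)$. For a hyperbola, the ball's radius is less than the smallest radius of curvature.

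The center of the ball moves in a convex region. Its boundary has arclength $s$, measured from the vertex, tangent $\boldsymbol\tau=(\cos\theta,\sin\theta)$, inward normal $\mathbf n$ and curvature $\kappa=d\theta/ds$. The height $y$ is measured from the lowest point. For a hyperbola $\theta$ is analytic, and near either end it is a convergent power series in $1/s$:

$$\theta=\pm(\alpha_\pm-c_\pm s^{-2}+\cdots),\qquad c_\pm>0,\qquad \kappa\asymp(1+|s|)^{-3}. \tag{2}$$

Passing from the wall to the curve traced by the center preserves this form, since it only subtracts a multiple of $\theta$ from the arclength.

The moment of inertia is $k$ times the squared radius, with $0<k\le1$; a solid ball has $k=2/5$. Let $\mathbf v$ be the velocity relative to the container, $w$ the clockwise rim speed, and $\sigma=v_\tau-w$ the slip. With normal and tangential contact impulses $dN\ge0$ and $dF$,

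$$d\mathbf v=\mathbf G\,dt+\mathbf n\,dN+\boldsymbol\tau\,dF,\qquad k\,dw=-dF. \tag{3}$$

Impacts follow the Kane–Levinson law [14] used in [9], with $0\le e<1$ and friction coefficients $0<\mu_k\le\mu_s$. The normal impulse is $N=(1+e)|v_n^-|$. The tangential impulse is $F=-k\sigma^-/(1+k)$, which stops the slip, provided that $|F|\le\mu_sN$. Otherwise $F=-\mu_kN\operatorname{sgn}\sigma^-$. At the vertex of a wedge, single impacts are applied in succession, each to the face being approached fastest.

In [9], inelastic collapse was avoided by resetting $e$ to 1 at small speeds. We keep $e$ constant and continue past a collapse by sustained contact. Contact persists while the required normal force is positive. The ball rolls if $\sigma=0$ and static friction suffices, and otherwise slides with kinetic friction. We omit the lid and the air drag; drag changed the fitted $e$ in [10] only from 0.392 to 0.393.

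A *motion* is any solution of these rules with finite impulse on bounded time intervals. Our bounds apply to every motion, so uniqueness is not needed. The energy is $E=\frac12(|\mathbf v|^2+kw^2)+y$. We call $E_*$ an *absorbing level* if $\limsup_{t\to\infty}E\le E_*$ for every motion. Define the angle $\varphi\in(0,\pi/2)$ by

$$\tan\varphi=\mu_s(1+k)/k .$$

**Theorem 1.** *Every wedge has an absorbing level, for every $\Gamma$ and $\mathbf d$.*

**Theorem 2.** *Let a symmetric hyperbola, $\alpha_\pm=\alpha$, be shaken horizontally, and put $\Gamma_c=\tan(\varphi-\alpha)$.*

*(a) If $\Gamma<\Gamma_c$, every motion is bounded, but there is no absorbing level. At arbitrarily high energies there are open sets of initial conditions for which $\sqrt E$ stays forever within a fixed constant of its initial value.*

*(b) If $\Gamma_c<\Gamma<\tan\alpha$, there is an absorbing level.*

**Theorem 3.** *In each case below there is a nonempty open set of initial times, positions, velocities and spins for which $E(t)=\gamma t+O(t^{1/2})$ with $\gamma>0$.*

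*(a) Horizontal drive. Fix $\alpha_-<\varphi$ and $\Gamma_1>0$. For every large integer $m$, and every hyperbola with $\sin\alpha_+=m^{-1}\sin\alpha_-$, this occurs for an open interval of $\Gamma$ inside $(0,\Gamma_1)$.*

*(b) Vertical drive. For every symmetric hyperbola with $\alpha<\varphi$, this occurs for all $\Gamma$ near $\pi\sqrt5/8\approx0.878$, with*

$$\gamma=\frac{\pi\sin^2\alpha}{6(1+k)} .$$

The hyperbola of [7,9] has $\tan\alpha=\sqrt{40.3\times0.08}\approx1.796$, and $\mu_s=0.61$ gives $\tan\varphi=2.135$. Hence $\Gamma_c\approx0.070$, and Theorem 3(b) applies to that container with the coefficients of [9].

We begin the proofs with the energy balance. Below, $c$ and $C$ denote positive constants that may change from line to line. From (3),

$$dE=\Gamma\sin t\;\mathbf d\cdot\mathbf v\,dt-dD .$$

An impact contributes $\frac12(1-e^2)(v_n^-)^2+\frac12|F|(|\sigma^-|+|\sigma^+|)$ to the dissipation $D$, and sliding contributes $\mu_k|\sigma|\,dN$. Thus $E$ never jumps upward, and $\sqrt E$ grows at a rate at most $\Gamma$. Integrating the work by parts gives, on any interval,

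$$|\Delta E+D|\le C\,(1+\sup|\mathbf v|+\Delta t+N), \tag{4}$$

where $N$ and $D$ are the totals over the interval.

Near a hyperbolic wall, let $z$ be the distance from the boundary. Then $\dot s=v_\tau/(1-\kappa z)$, $\dot z=v_n$, and

$$dv_n=-f\,dt+dN,\qquad f=\kappa\dot s\,v_\tau-\mathbf G\cdot\mathbf n,\qquad dv_\tau=(\mathbf G\cdot\boldsymbol\tau+\kappa\dot s\,v_n)\,dt+dF. \tag{5}$$

The first lemma shows that a fast, nearly tangential ball is captured by the curved part of the wall.

**Lemma 1.** *Fix a hyperbola and $L>0$. Suppose that $|s|\le L$, $|v_\tau|=U$, $z\le\eta^2$ and $|v_n|\le\eta U$, with $U$ large and $\eta$ small. Within a time $C/U$, during which $v_\tau$ keeps its sign and $|s|\le L+1$, either the ball starts to roll or $D\ge cU^2$. If also $|\sigma|\le\eta U$, rolling starts within a time $C\eta/U$, and $\mathbf v$ and $w$ change by at most $C\eta U$.*

*Proof.* Consider times up to $a/U$, with $z\le a$, and with $s$ and $v_\tau/U$ within $O(a)$ of their initial values. For a small fixed $a$ we have $f_1\le f\le f_2$ there, where $f_1,f_2\asymp U^2$ and $f_2/f_1<2/(1+e^2)$.

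A flight launched with normal speed $b$ lasts at most $2b/f_1$ and lands with normal speed at most $b\sqrt{f_2/f_1}$. The first landing speed is at most $C\eta U$, and the launch speeds then decrease geometrically. The bouncing therefore ends within a time $C\eta/U$, with total impulse at most $C\eta U$. For small $\eta$ these changes keep the ball in the stated range.

The ball is now in contact, with normal force $f$. While it slides, $|\sigma|$ decreases at a rate at least $cU^2$, and $v_\tau$ changes by $O(aU)$ up to time $a/U$. If $\sigma$ reaches zero, static friction holds because $f$ is large. If it does not, then $|\sigma|\ge cU$ for a time $c/U$, and $D\ge cU^2$. The last assertion follows from the same rates. ∎

Fix a small $\delta_0$, and choose $L$ so that on the *outer arcs* $\pm s\ge L$ the normal is within $\delta_0$ of its limit $\mathbf n_\pm$. Call $|s|\le L$ the *central arc*. For a wedge the outer arcs are the two faces, and there is no central arc.

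**Proposition 1.** *There are constants $V_0$, $M$ and $\rho<1$ with the following property. If $E=V^2\ge V_0^2$ at some time, then within a time $MV$ either*

*(a) $E\le\rho V^2$, or*

*(b) the wall is a hyperbola and the ball is rolling with $|s|\le L+1$.*

*Until then, $\sqrt E\le V+M$.*

*Proof.* Choose $\delta$ small, then $\eta\ll\delta^2$, then $V_0$ large. Call an impact *hard* if $|v_n^-|\ge\eta V$. Measure time from the given instant, ignoring an initial contact with $v_n>0$.

*Step 1: one outer arc.* Let $t_*$ be the first time at which the ball touches the central arc or has touched both outer arcs. Before $t_*$ it touches at most one outer arc, say the right one. Apply (3) to $\mathbf v\cdot\mathbf n_+$ and to $\mathbf v\cdot\mathbf u_++kw$:

$$N\le2\,\Delta(\mathbf v\cdot\mathbf n_+)+Ct,\qquad t\sin\alpha_+\le|\Delta(\mathbf v\cdot\mathbf u_++kw)|+C+C\delta_0N. \tag{6}$$

For small $\delta_0$ these give $t+N\le C\sup\sqrt E$. Then (4) gives $\sup E\le V^2+C\sup\sqrt E$. Hence $t_*\le CV$ and $|E-V^2+D|\le CV$ before $t_*$.

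A hard impact now implies (a), as does $E\le V^2/2$. Assume that neither occurs up to and including $t_*$.

*Step 2: the state just before $t_*$.* We claim that either

(i) $|\mathbf v|\le\delta^2V$ and $y\le\delta^4V^2$, or

(ii) the ball is on the central arc with $|\mathbf v|>\delta^2V$.

This is clear on the central arc. At the vertex of a wedge both normal velocities lie in $[-\eta V,0]$, so (i) holds.

The remaining possibility is a flight from one outer arc to the other. By convexity the ball stays above the tangent line at its takeoff point. It leaves that line with normal speed at most $\eta V$, so the flight lasts at most $C\eta V$ and changes $\mathbf v$ by at most $C\eta V$. The normal speed at landing is also at most $\eta V$. The two normals are uniformly transverse, so $|\mathbf v|\le C\eta V$ throughout. The flight has length at most $C\eta^2V^2$ and joins opposite arcs, so $y\le C\eta^2V^2$. Again (i) holds.

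*Step 3: case (i).* Most of the energy is spin, and $|w|\ge V/\sqrt2$. Follow the ball until the elapsed time or the accumulated impulse $N$ reaches $\delta V$. On this interval $|\mathbf v|$ and $|\Delta w|$ are $O(\delta V)$, so $|\sigma|\ge V/2$. Every contact slides, and $D\ge cVN$. If the full time $\delta V$ elapses, then

$$0\le y\le\delta^4V^2+(\delta^2V+CN+C)\,\delta V-\tfrac12\delta^2V^2 .$$

In either event $N\ge c\delta V$, so $D\ge c\delta V^2$. By (4) the work is only $O(V)$, and (a) follows.

*Step 4: case (ii).* After any impact at $t_*$, we have $|v_n|\le\eta V$ and $|v_\tau|\ge\delta^2V/2$. Lemma 1 gives (a) or (b). ∎

*Proof of Theorem 1.* In a wedge only (a) can occur, so repeated use of Proposition 1 brings $E$ below $V_0^2$. The energy can return to that level only continuously. Each time it does, it stays below $(V_0+M)^2$ until it drops below $V_0^2$ again. ∎

We turn to rolling on a hyperbola. With $w=\dot s$, Eq. (3) gives

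$$(1+k)\ddot s=\mathbf G\cdot\boldsymbol\tau. \tag{7}$$

The normal force is $\kappa\dot s^2-\mathbf G\cdot\mathbf n$, and the friction force is $-k\,\mathbf G\cdot\boldsymbol\tau/(1+k)$. Rolling therefore continues forever under the condition

**(R)** the angle between $-\mathbf G(t)$ and $\mathbf n(s)$ is less than $\varphi$ for all $t$ and $s$.

For horizontal drive, (R) holds if $\max\alpha_\pm+\arctan\Gamma<\varphi$. For vertical drive, it holds if $\Gamma<1$ and $\max\alpha_\pm<\varphi$. Under (R), the proof of Theorem 1 shows that every motion either ends in permanent rolling or has $\limsup E\le(V_0+M)^2$.

Put

$$S_\pm=\sin\alpha_\pm,\qquad B_\pm=\Gamma\,\mathbf d\cdot\mathbf u_\pm,\qquad \varepsilon=B_++B_- .$$

When a solution of (7) crosses $s=0$ at time $t$ and enters the side $\pm$, put $U=(1+k)|\dot s|$ and $W=U+B_\pm\cos t$.

**Lemma 2.** *For large $W$, the next crossing is given by*

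$$\begin{aligned}t'&=t+2W/S_\pm+h_1/W+O(W^{-2}\log W),\\ W'&=W+\varepsilon\cos(t+2W/S_\pm)+h_2/W+O(W^{-2}\log W),\end{aligned} \tag{8}$$

*where $h_1,h_2$ are trigonometric polynomials in $t$ and $t+2W/S_\pm$. The map is holomorphic, with the same estimates, on a complex neighborhood of any fixed width. It preserves $\oint U^2dt$ and has Jacobian $U/U'$. Between the two crossings, $E=W^2/[2(1+k)]+O(W)$.*

*Proof.* Drop the subscripts and put $x=(1+k)|s|$. Then

$$\ddot x=-S+B\sin t+R(x,t),\qquad R=R_0(x)+R_1(x)\sin t .$$

By (2), $R$ is holomorphic near $x=0$ and in a sector about the positive axis. There $R=O((1+|x|)^{-2})$ and $\partial_xR=O((1+|x|)^{-3})$. Define $J(t)=\int_0^\infty R(x,t)\,dx$ and

$$p=\dot x+B\cos t,\qquad T=t+p/S,\qquad I=\tfrac12p^2+S(x+B\sin t).$$

These satisfy $\dot p=-S+R$, $\dot T=R/S$ and $\dot I=pR$.

Let the crossing data $(t_0,U)$ lie within a fixed complex distance of a real point. Fix a real $t_c$ within $O(1)$ of $t_0+U/S$. We solve along the segment from $t_0$ to $t_c$, with $r=t-t_0$, by iterating on the function $\int R\,dt$. If this function is bounded by 1, then

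$$x=r\,(U-Sr/2+O(1)).$$

Hence $|x|\ge|Ur|/3$ and $\arg x=O(1/U)$. The next iterate is $O(1/U)$, and the iteration contracts by a factor $O(U^{-2})$. The solution thus exists and is holomorphic in $(t_0,U)$.

Along it, $p=U+O(1+|r|)$ and

$$R(x,t)-R(Ur,t_0)=O\big(|r|(1+|Ur|)^{-2}\big).$$

Integration up to $t_c$ gives

$$\int R\,dt=\frac{J(t_0)}U+O(U^{-2}\log U),\qquad \int pR\,dt=J(t_0)+O(U^{-1}\log U).$$

Write $\Lambda=\sqrt{2I}$ and $Z(t)=J(t)+SB\sin t$. Up to errors $O(U^{-2}\log U)$, the values at $t_c$ satisfy

$$T-\frac\Lambda S=t_0-\frac{B\sin t_0}{U},\qquad \Lambda=U+B\cos t_0+\frac{Z(t_0)}U .$$

The same calculation, run backward to $t_c$ from an arrival at time $t'$ with $\dot x=-U'$, gives

$$T+\frac\Lambda S=t'+\frac{B\sin t'}{U'},\qquad \Lambda=U'-B\cos t'+\frac{Z(t')}{U'} .$$

This last relation is a holomorphic $O(1/U)$ perturbation of an invertible shear, so it can be solved for $(t',U')$. The pair $(T,\Lambda)$ determines the state at $t_c$. Matching the two halves and using $W'=U'+B_\mp\cos t'$ gives (8). For real data $x>0$ on both halves, so $t'$ is indeed the next crossing.

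The quantity $I$ varies by $O(1)$, which gives the formula for $E$. Finally, (7) is Hamiltonian, and its potential can be taken to vanish at $s=0$. The Poincaré–Cartan invariant then shows that $\oint U^2dt$ and $U\,dU\wedge dt=U\,dW\wedge dt$ are preserved. ∎

The kick $\varepsilon=\Gamma\,\mathbf d\cdot(\mathbf u_++\mathbf u_-)$ vanishes when the drive is perpendicular to the axis of the hyperbola. This is the arrangement used in [7,9].

*Proof of Theorem 2(a).* Condition (R) holds, so only rolling motions remain to be considered. Since $\varepsilon=0$, a round trip is an $O(1/W)$ perturbation of the twist $(t,W)\mapsto(t+4W/S,W)$. Conservation of $\oint U^2dt$ forces every graph over the $t$-circle to meet its image.

Moser's theorem [15] states that an analytic map with this intersection property has an invariant curve around the annulus, if it is close enough to a twist on a fixed complex neighborhood. So there is such a curve in every sufficiently high strip of unit width in $W$. These curves confine $W$, and hence $\sqrt E$, to an interval of fixed length after any fast crossing.

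Every rolling motion of large energy makes such a crossing. Indeed, Step 1 with $D=0$ brings it to the central arc with $\sqrt E$ changed by $O(1)$. It then crosses $s=0$, either at once or after one more excursion. Thus all motions are bounded. By Lemma 1, every fast rolling state at $s=0$ has a neighborhood in the full state space that is captured into nearby rolling states. These neighborhoods are the required open sets. ∎

Above the threshold, rolling fails far from the vertex. We must show that the resulting loss exceeds the work done by the drive, although both are of order $\sqrt E$ per excursion.

*Proof of Theorem 2(b).* Put $S=\sin\alpha$ and $B=\Gamma\cos\alpha<S$. For a fast ball near the wall define

$$\mathcal W=\sqrt{2(1+k)E}+B\cos t\,\operatorname{sgn}v_\tau .$$

Start from a rolling state with $|s|\le L+1$ and large energy $V^2$, moving to the right, say. We claim that the ball either loses a fixed fraction of its energy or reaches another such state with $\mathcal W$ lower by a fixed amount, and that $\sqrt E\le V+C$ in the meantime. Together with Proposition 1, this gives an absorbing level by the argument used for Theorem 1.

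Fix a small $\ell$, and let $V\to\infty$ with $\ell$ fixed.

*The way out to $s=\ell V$.* Rolling can fail only where $\kappa V^2\le C$. By (2), a bound of this form then holds further out. From there on, (5) shows that $|v_n|$ and $|\sigma|$ grow at bounded rates, since impacts and friction do not increase them. This stage lasts a time $O(\ell)$. It ends with $v_n,\sigma,z=O(\ell)$, and $\mathcal W$ has increased by at most $C\ell$.

*The part with $s\ge\ell V$.* Here $\kappa=O(V^{-3})$ and $\theta-\alpha=O(V^{-2})$. In flight, $v_n-\Gamma S\cos t$ decreases at the rate $\cos\alpha+o(1)$. A flight launched with normal speed $b$ therefore lands with normal speed at most $(1+o(1))b+C$. Since $e<1$, both $v_n$ and $z$ stay bounded.

By Step 1 this stage lasts at most $CV$. Put $P=v_\tau+kw$, so that $(1+k)v_\tau=P+k\sigma$. From (5),

$$\dot P=-S+B\sin t+O(V^{-2}),\qquad d\sigma=\dot P\,dt+(1+1/k)\,dF. \tag{9}$$

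Since $\dot P\le-c$, we have $\sigma\le0$ after a bounded time. Both $P$ and $\sigma$ decrease at bounded rates, so the stage lasts at least $cV$. Let $X=\int|\sigma|\,dt$ over the stage.

We first show that $X\ge cV$. The bound $|dF|\le\mu_s\,dN$ gives

$$d(\sigma-v_n\tan\varphi)\le\big(\mathbf G\cdot\boldsymbol\tau-\mathbf G\cdot\mathbf n\tan\varphi+o(1)\big)\,dt .$$

Because $\Gamma>\Gamma_c$, the right side is at most $-c\,dt$ on a fixed interval of phases around $\sin t=-1$. So at some time in each period, $|\sigma|\ge c$ or $|v_n|\ge c$. In the first case $|\sigma|\ge c/2$ on a preceding interval of fixed length. In the second case the ball is in a flight of duration at least $c$, during which $\sigma\le0$ decreases at a rate at least $c$. Each period thus adds a fixed amount to $X$, and $X\ge cV$ with $c$ independent of $\ell$.

Next we bound the final slip $\sigma_f$. When $|\sigma|$ exceeds a large constant, all contacts slide. Since $v_n$ is bounded, $N=(\cos\alpha+o(1))\Delta t+O(1)$. By (9), on such an interval $|\sigma|$ grows by at most $S'\Delta t+C$, for a fixed $S'\in(0,S)$. Integrating backward from the end of the stage gives $X\ge(|\sigma_f|-C)_+^2/(2S')$. Therefore

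$$\tfrac12\sigma_f^2\le S'X+C(1+\sqrt X).$$

Now put $p=P+B\cos t$. By (9),

$$\frac d{dt}\Big[\tfrac12p^2+S\big((1+k)s+B\sin t\big)\Big]=kS\sigma+O(1/V).$$

The stage begins and ends at the same $s$, so $\Delta(p^2)=-2kSX+O(1)$. Combining the last estimates,

$$\Delta(p^2)+k\sigma_f^2\le-2k(S-S')X+C(1+\sqrt X)\le-cX. \tag{10}$$

We also have $2(1+k)E=P^2+k\sigma^2+2(1+k)y+O(1)$, and $y$ is the same at both ends up to $O(1)$.

Suppose that $X\ge M'V$ for a large constant $M'$. Since $P^2-p^2=O(V)$, Eq. (10) shows that $\sqrt E$ has fallen by a constant as large as we wish. Proposition 1 then proves the claim.

Otherwise $\sigma_f=O(\sqrt V)$, and the ball is returning with speed of order $V$. At both ends

$$\mathcal W^2=p^2+k\sigma^2+2(1+k)y+O(1).$$

So (10) gives $\Delta\mathcal W\le-c_1$, with $c_1>0$ independent of $\ell$.

*The way back.* Apply the proof of Proposition 1 from the end of the last stage, and suppose that no fixed fraction of the energy is lost. There are then no hard impacts before $t_*$, so $|\mathbf v\cdot\mathbf n_+|\le C(\eta+\delta_0)V$ over bounded times. By the first inequality in (6), the velocity stays within $C(\eta+\delta_0)V$ of its initial value.

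The ball therefore descends at a rate at least $cV$ from a height $O(\ell V)$. Hence $t_*=O(\ell)$, and case (i) is excluded. By Lemma 1 the ball starts to roll, moving left, within a further time $O(1/V)$. In this stage $\mathcal W$ increases by at most $C\ell+o(1)$.

Choosing $\ell$ so that the two gains total less than $c_1/2$ proves the claim. ∎

We now come to acceleration. Let $\Phi$ be the area-preserving map obtained by composing the leading terms of (8) for the two sides. An *accelerator mode* of order $q$ and gain $\beta>0$ is a point $(t_0,W_0)$ with

$$\Phi^q(t_0,W_0)=(t_0\bmod2\pi,\ W_0+\beta),\qquad 2\beta/S_\pm\in2\pi\mathbb Z .$$

Call it *stable* if the trace of $D\Phi^q$ there lies in $(-2,2)\setminus\{-1,0\}$. By the implicit function theorem, a stable mode persists under small changes of $\Gamma$.

**Proposition 2.** *If (R) holds and $\Phi$ has a stable accelerator mode, then an open set of initial conditions has $E=\gamma t+O(t^{1/2})$, where*

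$$\gamma=\frac{\beta S_+S_-}{2q(1+k)(S_++S_-)} .$$

*Proof.* At the start of the $n$th block of $q$ round trips, use the coordinates $(t-t_0\bmod2\pi,\ W-W_0-n\beta)$. By Lemma 2 and Cauchy's estimates, the block map near the origin is

$$T_n=T_\infty+g/n+O(n^{-2}\log n)$$

in the $C^1$ norm. Here $T_\infty$ and $g$ are analytic and independent of $n$, and $T_\infty$ is area-preserving and fixes the origin. The Jacobian is the ratio of the initial and final values of $U$, so

$$\det DT_n(0)=1-1/n+O(n^{-2}).$$

The multiplier $\lambda$ of $T_\infty$ has $|\lambda|=1$ and $\lambda^j\ne1$ for $1\le j\le4$. Birkhoff's normal form [15] then provides an analytic area-preserving coordinate $\zeta\in\mathbb C$ in which

$$T_\infty(\zeta)=\lambda\zeta(1+ib|\zeta|^2)+O(|\zeta|^4),\qquad b\in\mathbb R .$$

In this coordinate write $g=g_0+g_1\zeta+g_2\bar\zeta+O(|\zeta|^2)$. The formula for the Jacobian gives $\operatorname{Re}(\bar\lambda g_1)=-\frac12$. The substitution

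$$\zeta_n=\xi_n+\frac1n\left(\frac{g_0}{1-\lambda}+\frac{g_2}{\bar\lambda-\lambda}\,\bar\xi_n\right)$$

removes $g_0$ and $g_2$, leaving

$$\xi_{n+1}=T_\infty(\xi_n)+g_1\xi_n/n+O(|\xi_n|^2/n+n^{-2}\log n).$$

Consequently

$$|\xi_{n+1}|\le\Big(1-\frac1{2n}\Big)|\xi_n|+C\big(|\xi_n|^4+|\xi_n|^2/n+n^{-2}\log n\big).$$

Put $a_n=\sqrt n\,|\xi_n|$, and note that $\sqrt{1+1/n}\,(1-\frac1{2n})\le1$. As long as $a_n\le2$,

$$a_{n+1}\le a_n+Cn^{-3/2}\log n .$$

These increments are summable. So for large $n_0$, the open condition $a_{n_0}<1$ implies $a_n<2$ for all $n\ge n_0$.

On these orbits $W=n\beta+O(1)$. Summing the durations in (8) gives

$$t=q\beta(S_+^{-1}+S_-^{-1})\,n^2+O(n),\qquad E=\frac{n^2\beta^2}{2(1+k)}+O(n),$$

which is the stated growth. By (R) these solutions of (7) are true motions. They fill an open set of rolling states, and Lemma 1 extends this to an open set in the full state space. ∎

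*Proof of Theorem 3(b).* Here $\varepsilon=2\Gamma S$. With $Q=2W/S$, each crossing is a step of the standard map

$$t'=t+Q,\qquad Q'=Q+K\cos t',\qquad K=4\Gamma .$$

Condition (R) requires $K<4$, which excludes the usual accelerator mode at $K\ge2\pi$ [12]. We use one of period three. Take $K=\pi\sqrt5/2$ and $\chi=\arctan\frac12$. Direct substitution gives, with $t$ taken modulo $2\pi$,

$$\Big(\chi-\frac\pi2,\,0\Big)\mapsto\Big(\chi-\frac\pi2,\,\frac\pi2\Big)\mapsto\Big(\chi,\,\frac{3\pi}2\Big)\mapsto\Big(\chi-\frac\pi2,\,2\pi\Big).$$

The three numbers $d_j=2-K\sin t_j$ are $2+\pi$, $2-\pi/2$ and $2+\pi$. The trace over the three steps is

$$d_1d_2d_3-d_1-d_2-d_3=2+\frac\pi2(9-\pi^2)\approx0.634 .$$

Over six steps the trace is the square of this number minus 2, about $-1.598$. This is a stable mode with $q=3$ and $\beta=2\pi S$. It persists for nearby $\Gamma$, and Proposition 2 gives the stated $\gamma$. ∎

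*Proof of Theorem 3(a).* Decrease $\Gamma_1$ so that $\alpha_-+\arctan\Gamma_1<\varphi$. Then (R) holds for all $\Gamma\le\Gamma_1$. Put

$$Q=2W/S_-,\qquad K=2\Gamma(\cos\alpha_+-\cos\alpha_-)/S_- .$$

Fix a positive $K_1<\min\{1,\,2\Gamma_1(1-\cos\alpha_-)/S_-\}$. For large $m$, every $K\le K_1$ corresponds to some $\Gamma<\Gamma_1$.

If a round trip is started at the arrival from the right, $\Phi$ becomes the torus map

$$Q'=Q+H(t,Q),\qquad t'=b(t,Q)+mQ',$$

where $b=t+Q+K\cos t$ and $H=K(\cos t+\cos b)$. We first construct an unstable mode at $K=K_1$, by the anti-integrable method of [16].

For every $Q$, the function $H(\cdot,Q)$ takes a positive value. Use one of $t=\pm\pi/2$ if $\sin Q\ne0$, use $t=0$ if $Q\equiv0$, and use $t=\pi/4$ if $Q\equiv\pi$. It also takes a nonpositive value, because $H(\pi/2,Q)=-H(-\pi/2,Q)$. By compactness there is a $c_0>0$ such that its range contains $[0,c_0]$ for all $Q$.

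Take $q>2\pi/c_0$. Choose $\bar Q_0<\dots<\bar Q_q=\bar Q_0+2\pi$ so that each $\bar Q_{j+1}-\bar Q_j$ lies in $(0,c_0)$ and is a regular value of $H(\cdot,\bar Q_j)$. Almost every choice with such increments works, by Fubini's theorem, since each $H(\cdot,Q)$ has finitely many critical values. Each of these regular values is attained with both signs of $\partial_tH$. So we may pick $\bar t_j$ with

$$H(\bar t_j,\bar Q_j)=\bar Q_{j+1}-\bar Q_j,\qquad \prod_{j<q}\partial_tH(\bar t_j,\bar Q_j)<0 .$$

Let $\nu_j$ be a point of $(2\pi/m)\mathbb Z$ nearest to $\bar Q_j$, with $\nu_q=\nu_0+2\pi$. Any solution of

$$H(t_j,Q_j)=Q_{j+1}-Q_j,\qquad Q_{j+1}=\nu_{j+1}+\frac{t_{j+1}-b(t_j,Q_j)}m\qquad(0\le j<q),$$

with $t_q=t_0$ and $Q_q=Q_0+2\pi$, is an accelerator mode of gain $\beta=\pi S_-$. At $1/m=0$ and $\nu=\bar Q$, the point $(\bar t,\bar Q)$ is a nondegenerate solution. The implicit function theorem gives a nearby solution for all large $m$. Its trace is $m^q\big(\prod_j\partial_tH+o(1)\big)$, which is negative.

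Now fix $m$ and lower $K$. Consider all modes of order $q$ and gain $\pi S_-$ that have trace at most 1 and $K\in[0,K_1]$. They form a nonempty compact subset of the torus times $[0,K_1]$. Since $|H|\le2K$, they all have $K\ge\pi/q$.

Take one with the least $K$. Its trace must equal 1, for otherwise the implicit function theorem would continue it to a smaller $K$ with trace still below 1. This mode is therefore stable, and it persists on an open interval of $\Gamma$. Proposition 2 completes the proof. ∎

In summary, restitution and friction do not by themselves bound the energy of a shaken gravitational billiard. A sharp vertex does, because the ball cannot pass it at speed without a hard impact. A hyperbolic vertex, however small, lets the impacts deliver the ball into a rolling state with no further loss. The symmetry of the container then decides whether the drive gives a net kick at each passage.

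Several questions remain open. We have not treated the parabola, or the horizontally shaken symmetric hyperbola with $\Gamma=\Gamma_c$ or $\Gamma\ge\tan\alpha$, outside the range of Theorem 2(a). The proofs give no numerical size for the absorbing levels or for the accelerating sets. In a laboratory, drag, rolling resistance and the lid will limit the growth. With small enough drag and no lid, any prescribed energy is still reached, by continuous dependence in (7). The rate in Theorem 3(b) does not depend on $e$ or on the friction coefficients, so it could be tested without fitting them.
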